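\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Newt}{Newt}

\begin{document}

\title[Blow-ups of toric threefolds]{Irrational movable cones and Cowsik's question for blow-ups of toric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A question of Cutkosky and Kurano amounts to asking whether the blow-up of a weighted projective plane at a general point can have an irrational movable cone. We show that this happens for weighted projective spaces of every dimension at least three, in every characteristic. The first example is $\PP(323,1295,7548,7980)$. We also study blow-ups of $\PP^3$ along closures of one-dimensional subtori. For every prime $p$ we give explicit monomial curves in $\PP^3$ whose symbolic Rees algebras are not Noetherian in characteristic $p$.
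\end{abstract}

\maketitle

\section{Introduction}

Blow-ups of toric varieties along closures of subtori are a main source of varieties that are not Mori dream spaces (MDS) in the sense of \cite{HK}. Castravet and Tevelev \cite{CT} used blow-ups of weighted projective planes to show that $\overline M_{0,n}$ is not a MDS for large $n$; the sharp bound $n\geq7$ has since been obtained by Braun \cite{Braun}. Gallardo, Gonz\'alez Anaya, Gonz\'alez and Routis \cite{GGGR} reduced finite generation for a center of any dimension to the case of a point, and applied this to the Chen--Gibney--Krashen spaces $T_{d,n}$. These reductions direct attention to toric varieties of Picard number one. There the Cox ring of the blow-up is an extended symbolic Rees algebra, and the problem is a case of Cowsik's question: is $\bigoplus_m I^{(m)}$ Noetherian for a prime ideal $I$ in a regular ring?

The published examples of weighted projective spaces whose blow-up at a general point $e$ is not a MDS \cite{GNW,GK16,GK19,He} rest on a rational nef class that fails to be semiample in characteristic zero. A stronger failure would be for one of the cones of divisors to be irrational. For a plane $\PP(a,b,c)$ with pairwise coprime weights, the nef and movable cones of the blow-up agree, and they are irrational exactly when $abc$ is not a square and the exceptional curve is the only negative curve. Whether this ever occurs is the question studied in \cite{CK}; see also \cite{GGK}. Our first theorem answers the corresponding question about movable cones in all higher dimensions. We write $H$ for the pullback of $\cO(1)$ and $E$ for the exceptional divisor.

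\begin{theorem}\label{thm:mov}
Let $r\geq36$ be an integer with $r\equiv12\pmod{24}$, and set
\[
\PP_r=\PP\Bigl(6(r-1)(r+2),\ 6(r+1)(r-2),\ \tfrac{r^2-4}{4},\ r^2-1\Bigr),
\qquad
\theta=\frac{3(r^2-1)(r^2-4)}{4r-2\sqrt2}.
\]
In every characteristic, the following hold.
\begin{enumerate}[(i)]
\item The movable cone of $\Bl_e\PP_r$ is spanned by $H$ and the irrational class $\theta H-E$.
\item Its nef cone is spanned by $H$ and $\frac{(r^2-1)(r^2-4)}{r}H-E$. Its effective cone is spanned by $E$ and $12(r^2-2)H-E$.
\item Statement \textup{(i)} remains true after appending to the weights any number of copies of a multiple $w\geq\theta$ of $r^2-1$.
\end{enumerate}
\end{theorem}

In algebraic terms, let $I\subset k[x_0,\dots,x_3]$ be the ideal of the affine monomial curve whose exponents are the weights of $\PP_r$. The least weighted degree of an element of $I^{(m)}$ not divisible by $x_0x_1-x_2^{16}x_3^8$ is asymptotic to $\theta m$. So the failure of finite generation is numerical, and does not depend on the field.

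Our second theorem concerns the smallest projective space in which a subtorus of positive dimension can give a nontrivial blow-up.

\begin{theorem}\label{thm:cowsik}
Let $p$ be a prime and $s>1$ a power of $p$. Set $M=s^3+s^2+s$ and $n=2M-s-1$, and let $I$ be the homogeneous ideal of the monomial curve
\[
C=\overline{\{[1:t^{sn-M}:t^{Mn-M-n}:t^{Mn}]\}}\subset\PP^3 .
\]
Over any field of characteristic $p$ or $0$, the algebra $\bigoplus_mI^{(m)}$ is not Noetherian. In particular, the normalized blow-up of $\PP^3$ along $C$ is not a Mori dream space.
\end{theorem}

For $s=2$ this is the curve $[1:t^{36}:t^{311}:t^{350}]$. Theorem~\ref{thm:mov} is proved in Sections~\ref{sec:surface} and~\ref{sec:threefold}, and Theorem~\ref{thm:cowsik} in Section~\ref{sec:curves}. We now describe the context and the main ideas of each.

Irrational positivity thresholds at points were found only recently, by Laface and Ugaglia \cite{LU} and in the proof of Nagata's conjecture \cite{OAI}; see \cite{Tev}. Those arguments specialize very general points. They do not apply to a toric variety blown up at $e$, which has no parameter to specialize. We follow instead Cutkosky's idea of importing an irrational cone from a surface inside a threefold \cite{Cut00}. Our surface is the blow-up of a subtorus closure. It has a negative definite anticanonical $\QQ$-divisor, so adjunction controls its negative curves, much as for the elliptic pairs of \cite{CLTU}. Two congruences show that no curve cuts the positive cone of the orthogonal complement. We then extend the resulting irrational nef class to a blow-up of $\PP_r$.

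Cowsik's question was motivated by set-theoretic complete intersections, and projective monomial curves are such in positive characteristic \cite{Moh}. Counterexamples are harder to find in that setting, because a negative curve on $\Bl_e\PP(a,b,c)$ already forces finite generation \cite{Cut91}. Sannai and Tanaka \cite{ST} gave a prime counterexample in twelve variables. Blown-up toric surfaces that are not MDS in many characteristics appear in \cite{CLTU}. Closest to Theorem~\ref{thm:cowsik} is Kurano's example \cite{Kur}, a lattice ideal in three variables that is not prime, for $p\geq5$. As in that example, we use a curve of self-intersection zero and compare two rings attached to its ends, a method going back to \cite{KN}. The first obstruction to moving the curve is that of \cite{GK16}, and the idea of making an obstruction survive all powers of Frobenius is Totaro's \cite{Tot}. We carry this out with a single valuation of rank two and Lucas's theorem.

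We do not settle the question of Cutkosky and Kurano for planes. As Theorem~\ref{thm:mov}(ii) shows, the Seshadri and Waldschmidt constants in our examples are rational.

\begin{conv}
The ground field $k$ is algebraically closed, of arbitrary characteristic. This loses nothing in Theorem~\ref{thm:cowsik}, since the symbolic powers described in Lemma~\ref{lem:symbolic} commute with field extension. For toric varieties we refer to \cite{Ful}.
\end{conv}

\section{Background}\label{sec:background}

This section fixes notation and records two elementary facts. The movable cone of a normal $\QQ$-factorial projective variety is the closed cone spanned by the linear systems without fixed components. If $\pi:W\to Z$ is a birational morphism of such varieties and $D$ is a nef real class on $W$, then $\pi_*D$ is movable, because $D$ is a limit of ample rational classes.

For a Laurent polynomial $f$, we write $\Newt f$ for its Newton polytope and $\mult f$ for its multiplicity at the identity $e$ of the torus. Let $\nu_0,\dots,\nu_N$ generate $\ZZ^c$. For $u\in\ZZ^c$ put $\chi^u=\prod_ix_i^{\langle\nu_i,u\rangle}$. The equations $\chi^u=1$ define a subtorus of $\Gm^{N+1}$. Let $I\subset k[x_0,\dots,x_N]$ be the prime ideal of its closure, and grade the polynomial ring by the characters of the subtorus.

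\begin{lemma}\label{lem:symbolic}
For $d\in\ZZ^{N+1}$, the part of $I^{(m)}$ with the same degree as $x^d$ consists of the products $x^df$, where $f$ is a linear combination of the $\chi^u$ with $\langle\nu_i,u\rangle\geq-d_i$ for all $i$, and $\mult f\geq m$.
\end{lemma}

\begin{proof}
The inequalities say that $x^df$ is a polynomial. No variable lies in $I$, so membership in $I^{(m)}$ can be tested on $\Gm^{N+1}$. Since the $\nu_i$ generate $\ZZ^c$, this torus is the product of the subtorus and $\Gm^c$, and $I$ becomes the pullback of the maximal ideal of $e\in\Gm^c$.
\end{proof}

This is the part of the reduction in \cite[Theorem 1.2]{GGGR} that we need, in a form valid in any characteristic. We will also use that a finitely generated graded algebra remains finitely generated when its degrees are restricted to a subgroup.

\begin{lemma}\label{lem:semigroup}
Let $R$ be a finitely generated $\ZZ^2$-graded $k$-algebra and $\mathfrak p$ a homogeneous prime ideal. The degrees of the homogeneous elements outside $\mathfrak p$ form a finitely generated semigroup.
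\end{lemma}

\begin{proof}
It is generated by the degrees of finitely many homogeneous generators of the domain $R/\mathfrak p$.
\end{proof}

\section{An irrational face of the nef cone of a blown-up toric surface}\label{sec:surface}

In this section we construct the surface responsible for the number $\sqrt2$ in Theorem~\ref{thm:mov}. Let $X$ be the smooth complete toric surface with the following sixteen rays $v=(v_1,v_2)$, listed in cyclic order, and invariant curves $D_v$.
\[
\begin{array}{c|cccccccc}
v&(1,0)&(3,1)&(5,2)&(2,1)&(1,1)&(0,1)&(-1,2)&(-1,1)\\
-D_v^2&5&2&1&3&2&3&1&2\\ \hline
v&(-1,0)&(-2,-1)&(-3,-2)&(-1,-1)&(0,-1)&(1,-1)&(3,-2)&(2,-1)\\
-D_v^2&3&2&1&3&2&3&1&2
\end{array}
\]
Put $\rho_1=(5,2)$, $\rho_2=(-1,2)$, $\rho_3=(-3,-2)$, $\rho_4=(3,-2)$ and $B_\pm=D_{(\pm1,0)}$. We call the four $(-2)$-curves adjacent to $B_+$ or $B_-$ the \emph{tips}.

Let $Y=\Bl_eX$, with exceptional curve $E$ and torus coordinates $x,y$. The strict transform $F$ of $\{y=1\}$ is a $(-1)$-curve. It meets each of $E,B_+,B_-$ once and meets no other $D_v$. Comparing the fibers of $y:Y\to\PP^1$ over $1$, $0$ and $\infty$ gives
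\begin{equation}\label{eq:fiber}
F+E\sim\sum_{v_2>0}v_2D_v\sim\sum_{v_2<0}|v_2|D_v .
\end{equation}
Since $-K_Y\sim\sum_vD_v-E$, it follows that
\begin{equation}\label{eq:anti}
-K_Y\equiv F+B_++B_-+\frac12\sum_{|v_2|=1}D_v .
\end{equation}

Let $\cN$ be the set of thirteen curves on the right of \eqref{eq:anti}. It has three connected components. Two are chains with self-intersections $(-3,-2,-3)$. The third consists of $B_+,F,B_-$ and the tips. Let $\widehat B_\pm$ be $B_\pm$ plus half the sum of its two tips, so that $\widehat B_\pm$ is orthogonal to all tips. The negatives of the intersection matrices of a chain and of $(\widehat B_+,F,\widehat B_-)$ are positive definite, and
\begin{equation}\label{eq:matrices}
\begin{pmatrix}3&-1&0\\-1&2&-1\\0&-1&3\end{pmatrix}^{-1}
=\frac1{12}\begin{pmatrix}5&3&1\\3&9&3\\1&3&5\end{pmatrix},
\qquad
\begin{pmatrix}4&-1&0\\-1&1&-1\\0&-1&2\end{pmatrix}^{-1}
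=\frac12\begin{pmatrix}1&2&1\\2&8&4\\1&4&3\end{pmatrix}.
\end{equation}
Hence $\cN$ is negative definite. Let $\mathsf Q$ be the inverse of minus its intersection matrix. Its entries are nonnegative, and by \eqref{eq:matrices} its diagonal entries are as follows.
\begin{equation}\label{eq:diag}
\begin{array}{ccccccc}
F&B_+&B_-&\text{tip of }B_+&\text{tip of }B_-&\text{end of a chain}&\text{middle of a chain}\\ \hline
4&1/2&3/2&5/8&7/8&5/12&3/4
\end{array}
\end{equation}
The Picard number of $Y$ is $15$, so $V=\cN^\perp\subset N^1(Y)_{\mathbb R}$ is a rational plane of signature $(1,1)$.

\begin{lemma}\label{lem:form}
Let $D\in V$ and $\ell_i=D\cdot D_{\rho_i}$. Then
\[
D\cdot E=3(\ell_1+\ell_4),\qquad D^2=3\bigl((\ell_1+\ell_4)^2-2(\ell_1-\ell_4)^2\bigr).
\]
\end{lemma}

\begin{proof}
Write $D=D_X-mE$, with $D_X$ pulled back from $X$. By \eqref{eq:fiber}, $m=2(\ell_1+\ell_2)=2(\ell_3+\ell_4)$. Intersecting $D$ with the divisor of $x$ gives $5\ell_1-\ell_2-3\ell_3+3\ell_4=0$, and therefore $m=3(\ell_1+\ell_4)$.

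When all $\ell_i$ are positive, $D_X$ is nef and its polygon is a quadrilateral with inner normals $\rho_i$ and lattice side lengths $\ell_i$. We have $\det(\rho_1,\rho_2)=\det(\rho_3,\rho_4)=12$, so cutting along a diagonal gives $D_X^2=12(\ell_1\ell_2+\ell_3\ell_4)$. This holds on a nonempty open subset of $V$, hence on $V$. Thus $D^2=m^2-12(\ell_1^2+\ell_4^2)$, which is the stated formula.
\end{proof}

\begin{proposition}\label{prop:round}
Every $D\in V$ with $D^2\geq0$ and $D\cdot E>0$ is nef.
\end{proposition}

\begin{proof}
Let $Z\notin\cN$ be an irreducible curve, and let $\mathsf z$ be the vector of its intersection numbers with the curves of $\cN$. The orthogonal projection $\overline Z$ of $Z$ to $V$ is obtained by adding those curves with the coefficients $\mathsf{Qz}$. So $\overline Z$ is effective and $\overline Z^2=Z^2+\mathsf z^T\mathsf{Qz}$. We claim that $\overline Z^2\geq0$.

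Suppose not. Then $Z^2<0$, while $K_Y\cdot Z\leq0$ by \eqref{eq:anti}. By adjunction, $(Z^2,K_Y\cdot Z)$ is $(-2,0)$ or $(-1,-1)$. In the first case $\overline Z^2=-2$. In the second case, \eqref{eq:anti} leaves two possibilities.
\begin{itemize}
\item The vector $\mathsf z$ is the basis vector of $F$, $B_+$ or $B_-$. By \eqref{eq:diag}, only $B_+$ gives a negative value, namely $\overline Z^2=-1/2$.
\item The vector $\mathsf z$ is a sum of two basis vectors, possibly equal, of curves $D_v$ with $|v_2|=1$. If one of them is not an end of a chain, then $\mathsf z^T\mathsf{Qz}\geq5/8+5/12>1$. If both are ends of the same chain, then $\mathsf z^T\mathsf{Qz}\geq1$ by \eqref{eq:matrices}. So $Z$ meets one end of each chain once.
\end{itemize}
Since $2$ is not a square modulo $3$, Lemma~\ref{lem:form} shows that the square of a nonzero rational class in $V$ has odd $3$-adic valuation. This excludes the values $-2$ and $-1/2$.

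In the remaining case $\overline Z-Z$ is supported on the two chains, and its coefficients at their ends are $1/12$ and $5/12$. The curves $D_{\rho_1}$ and $D_{\rho_4}$ each meet exactly one of these ends. So for $\overline Z$, both $\ell_1$ and $\ell_4$ are congruent to $1/12$ or $5/12$ modulo $\ZZ$. Then $\overline Z\cdot E=3(\ell_1+\ell_4)\in\frac12+\ZZ$. But $E$ misses the chains, so $\overline Z\cdot E=Z\cdot E$ is an integer. This proves the claim.

Thus every $\overline Z$ lies in the closure of the positive cone. As $D^2\geq0$ and $D\cdot\overline E=D\cdot E>0$, so does $D$. The Hodge index theorem gives $D\cdot Z=D\cdot\overline Z\geq0$. Finally, $D$ has degree zero on the curves of $\cN$.
\end{proof}

\section{The movable cone of a blown-up weighted projective threefold}\label{sec:threefold}

In this section we prove Theorem~\ref{thm:mov}. We first find the rays $\rho_i$ inside the fan of $\PP_r$. We then extend a boundary class of $V$ to a nef class on a blow-up of $\PP_r$, and read off the three cones.

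\subsection{The fan and the polytope}
Let $a_0,\dots,a_3$ be the weights of $\PP_r$, in the order given in Theorem~\ref{thm:mov}. Consider the vectors
\begin{align*}
n_0&=(0,0,1),& n_1&=\bigl(-\tfrac{r+4}8,\,-\tfrac r4,\,1\bigr),\\
n_2&=\bigl(5(r+1),\,2(r+1),\,-16\bigr),& n_3&=\bigl(-\tfrac{r-2}2,\,r-2,\,-8\bigr).
\end{align*}
They are integral and primitive because $r\equiv4\pmod8$. One checks that $\sum a_in_i=0$ and $|\det(n_0,n_1,n_2)|=a_3$, so their maximal minors are $\pm a_i$. Also $\gcd(a_2,a_3)=1$, since $a_3-4a_2=3$ and $3\mid r$. Hence the $n_i$ generate $\ZZ^3$ and span the rays of the fan of $\PP_r$. Regarding $\ZZ^2$ as $\ZZ^2\times0$, we have
\begin{equation}\label{eq:rays}
\begin{aligned}
16n_0+n_2&=(r+1)\rho_1,&\qquad 8n_0+n_3&=\tfrac{r-2}2\rho_2,\\
16n_1+n_2&=(r-1)\rho_4,& 8n_1+n_3&=\tfrac{r+2}2\rho_3.
\end{aligned}
\end{equation}

Let $L$ be $3(r^2-4)$ times the divisor $\{x_3=0\}$, so that $L\equiv3(r^2-1)(r^2-4)H$. Its polytope $\Pi$ has vertices
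\[
(0,0,0),\quad
\Bigl(r-2,\tfrac{3(r-2)}2,\tfrac{(r+1)(r-2)}2\Bigr),\quad
\Bigl(r+2,-\tfrac{5(r+2)}2,0\Bigr),\quad
\Bigl(3r,-\tfrac{3r}2-6,0\Bigr).
\]
Its projection to the first two coordinates is a quadrilateral with inner normals $\rho_1,\dots,\rho_4$ and lattice side lengths
\begin{equation}\label{eq:lengths}
\tfrac{r+2}2,\qquad r-1,\qquad r+1,\qquad\tfrac{r-2}2 .
\end{equation}

Let $x,y,z$ be the coordinates on the torus. The closure $\Gamma$ of $\{y=z=1\}$ has $L\cdot\Gamma=3r$, the width of $\Pi$ in the first coordinate. The closure $S$ of $\{z=1\}$ has equation $x_0x_1=x_2^{16}x_3^8$, of degree $12(r^2-2)$. So
\[
S\equiv\eta L,\qquad\eta=\frac{4(r^2-2)}{(r^2-1)(r^2-4)} .
\]

\subsection{An irrational nef class on a blow-up}
We have $(1,0,0)=\frac18(\rho_1+\rho_4)$ and $(-1,0,0)=\frac14(\rho_2+\rho_3)$. By \eqref{eq:rays}, these vectors lie in the interiors of the cones $\langle n_0,n_1,n_2\rangle$ and $\langle n_0,n_1,n_3\rangle$. Let $\PP'\to\PP_r$ be the star subdivision at both, with exceptional divisors $\cB_+$ and $\cB_-$. We omit pullbacks from the notation.

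The polytope of $L-s_+\cB_+-s_-\cB_-$ is the part of $\Pi$ with first coordinate between $s_+$ and $3r-s_-$. If each of the two planes cuts off just one vertex, then its normal fan is the fan of $\PP'$. Consequently,
\begin{equation}\label{eq:toricnef}
L-s_+\cB_+-s_-\cB_-\ \text{ is nef for }\ 0\leq s_+\leq r-2\ \text{ and }\ 0\leq s_-\leq2r-2 .
\end{equation}

The variety $\PP'$ contains $\PP^1\times\Gm^2$ as an open subset, in which the strict transform of $\Gamma$ is $\PP^1\times\{(1,1)\}$. Let $W$ be obtained from $\PP'$ by blowing up $e$ and then the strict transform of $\Gamma$. Call the exceptional divisors $E$ and $G$. The second center has normal bundle $\cO(-1)^{\oplus2}$, so $G\cong\PP^1\times\PP^1$.

The order of the equation of $S$ along $\cB_\pm$ is that of $x_0x_1$. This is the sum of the coefficients of $n_0$ and $n_1$ in the expression for $(\pm1,0,0)$ given by \eqref{eq:rays}. The strict transform $S_W$ of $S$ therefore satisfies
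\begin{equation}\label{eq:SW}
S_W\equiv\eta L-b_+\cB_+-b_-\cB_--E-G,\qquad b_+=\frac{4r}{r^2-1},\quad b_-=\frac{8r}{r^2-4}.
\end{equation}

By \eqref{eq:rays}, the fan of $\PP'$ induces on the plane $\mathbb R^2\times0$ the fan with rays $\rho_1,\dots,\rho_4$ and $(\pm1,0)$. So there is a toric morphism $X\to\PP'$. Over $\PP^1\times\Gm^2$ it is the embedding of $\{z=1\}$, and hence it lifts to a morphism $\iota:Y\to W$ with image $S_W$. We have
\[
\iota^*E=E,\qquad\iota^*G=F,\qquad\iota^*\cB_\pm=\widehat B_\pm .
\]
The last formula holds because the ray of each tip is the average of $(\pm1,0)$ and the adjacent $\rho_i$. The class $\iota^*L$ has the degrees \eqref{eq:lengths} on the $D_{\rho_i}$, degree zero on the other $D_v$, and degree $3r$ on $F$.

\begin{proposition}\label{prop:nef}
Put $c=r-2\sqrt2$ and $\mu=3r+c=4r-2\sqrt2$. The class
\[
D=L-c\,\cB_+-2c\,\cB_--\mu E-4c\,G
\]
is nef on $W$. Its pullback $P=\iota^*D$ lies in $V$ and satisfies $P^2=0$ and $P\cdot E>0$.
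\end{proposition}

\begin{proof}
Step 1: $D$ is nef on $S_W$. The class $P$ is orthogonal to the tips and to the two chains. By \eqref{eq:matrices},
\[
P\cdot B_+=4c-4c=0,\qquad P\cdot B_-=4c-4c=0,\qquad P\cdot F=3r-c-2c-\mu+4c=0 .
\]
So $P\in V$. By \eqref{eq:lengths}, it has $\ell_1=(r+2-c)/2=\sqrt2+1$ and $\ell_4=(r-2-c)/2=\sqrt2-1$. Lemma~\ref{lem:form} gives $P^2=0$ and $P\cdot E=6\sqrt2$, so $P$ is nef by Proposition~\ref{prop:round}.

Step 2: $D$ is nef on $G$. Its degree on the fibers contracted by the blow-up is $4c>0$. The curve $\iota(F)$ is the section of $G$ given by the subbundle $N_{F/Y}=\cO(-1)$ of $\cO(-1)^{\oplus2}$. It is thus a fiber of the other ruling, and $D\cdot\iota(F)=P\cdot F=0$.

Step 3: $D$ is nef on all other curves. By \eqref{eq:SW},
\[
D\equiv\mu S_W+6\sqrt2\,G+D',\qquad
D'=(1-\mu\eta)L-(c-\mu b_+)\cB_+-(2c-\mu b_-)\cB_- .
\]
It is enough to show that $D'$ is nef. Since $r\geq36$ and $\mu<4r$, we have $\mu b_+<17$, $\mu b_-<33$ and $33<c<r-2$. Moreover $b_+>\eta(r-2)$ and $b_->\eta(2r-2)$, as these reduce to $r(r+2)>r^2-2$ and $r(r+1)>r^2-2$. Therefore
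\[
0<c-\mu b_+<(1-\mu\eta)(r-2),\qquad0<2c-\mu b_-<(1-\mu\eta)(2r-2).
\]
In particular $\mu\eta<1$, and $D'$ is nef by \eqref{eq:toricnef}.
\end{proof}

\subsection{The cones of divisors}
Let $\widetilde S\equiv\eta L-E$ be the strict transform of $S$ in $\Bl_e\PP_r$. It is the image of $Y$. Note that $L-\mu E\equiv\mu(\theta H-E)$.

\begin{proof}[Proof of Theorem~\ref{thm:mov}]
(i) The class $L-\mu E$ is the pushforward of the nef class $D$, so it is movable. The class $H$ is nef, and a nonempty linear system $|dH+mE|$ with $m>0$ has $E$ as a fixed component.

Now let $Z\equiv dL-mE$ be an effective divisor not containing $\widetilde S$. Its pullback to $Y$ is an effective $\QQ$-divisor. As $P$ is orthogonal to $\widehat B_\pm$ and $F$, we have $P\cdot\iota^*(L-\mu E)=P^2=0$. Since $P$ is nef,
\[
0\leq P\cdot\iota^*(dL-mE)=(\mu d-m)\,P\cdot E .
\]
Hence
\begin{equation}\label{eq:bound}
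m\leq\mu d\quad\text{for every effective divisor of class $dL-mE$ not containing $\widetilde S$.}
\end{equation}
Every linear system without fixed components has such a member, and (i) follows.

(ii) By \eqref{eq:bound} and the inequality $\mu\eta<1$, the class of every prime divisor lies in the cone spanned by $E$ and $\widetilde S$. This is the stated effective cone.

For the nef cone, the pullback of $L-3rE$ to $Y$ lies in $V$. It has degree $3r$ on $E$ and square $3(r^2-8)>0$, so it is nef by Proposition~\ref{prop:round}. Since $L-3rE\equiv3r\widetilde S+(1-3r\eta)L$ and $3r\eta<\mu\eta<1$, the class $L-3rE$ is nef. It has degree zero on the strict transform of $\Gamma$, so it spans a boundary ray. The other boundary ray is spanned by $H$.

(iii) Replace each new coordinate $x_i$ by $x_i'=x_i-x_3^{w/a_3}$, which vanishes at $e$. Write a form of degree $d$ as $f=\sum_\alpha f_\alpha(x_0,\dots,x_3)\,x'^\alpha$. It has multiplicity at least $m$ at $e$ if and only if each $f_\alpha$ has multiplicity at least $m-|\alpha|$. Suppose this holds and $d<\theta m$. Then $\deg f_\alpha=d-w|\alpha|<\theta(m-|\alpha|)$, so by \eqref{eq:bound} the equation of $S$ divides every $f_\alpha$, and hence $f$. Thus $|dH-mE|$ is empty or has a fixed component. Conversely, a linear system without fixed components on $\Bl_e\PP_r$ defines one in the larger space, with the same degree and multiplicity. The two movable cones therefore agree.
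\end{proof}

\section{Monomial curves in $\PP^3$ in positive characteristic}\label{sec:curves}

In this section we prove Theorem~\ref{thm:cowsik}. The notation is independent of Sections~\ref{sec:surface} and~\ref{sec:threefold}. Fix a prime $p$ and positive integers $A,B<M$, and put $n=A+B$. Writing $\{\cdot\}$ for the fractional part, assume that
\begin{equation}\label{eq:hyp}
p\mid M,\qquad\gcd(M,n)=1,\qquad
\Bigl\{\frac{qA}M\Bigr\}+\Bigl\{\frac{qB}M\Bigr\}>1\quad\text{for }q=1,p,p^2,\dots
\end{equation}
The case $q=1$ gives $M<n$. Let $\Delta$ be the convex quadrilateral with vertices
\[
(0,0),\qquad(M,-B),\qquad(n,1),\qquad(M,A).
\]
Its area is $n^2/2$. The key statement is the following.

\begin{proposition}\label{prop:gap}
Assume \eqref{eq:hyp} and that $k$ has characteristic $p$ or $0$. Let $d\geq1$. Every $f\in k[x^{\pm1},y^{\pm1}]$ with $\Newt f\subset d\Delta$ and $\mult f\geq dn$ is divisible by $y-1$.
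\end{proposition}

A counterexample would give a nonconstant element of the intersection of two subrings of $k(x,y)$. We first define these rings, and then show that no such element exists.

\subsection{A valuation and two subrings}
Order $\ZZ^2$ lexicographically. Expand a nonzero $g\in k(x,y)$ as $x^ig_i(y)+O(x^{i+1})$ with $g_i\neq0$, and set $v(g)=(i,\operatorname{ord}_{y=1}g_i)$. This is a valuation with residue field $k$. Put
\[
h(i)=\lfloor iA/M\rfloor+\lfloor iB/M\rfloor,\qquad\tau=(M,n),
\]
\[
\Sigma_0=\{(i,j)\in\ZZ^2:i\geq0,\ 0\leq j\leq h(i)\},\qquad
\Sigma_\infty=\{(i,j)\in\ZZ^2:ni\leq Mj\}.
\]
Since $h(i)\leq ni/M$ and $\gcd(M,n)=1$, we have $\Sigma_0\cap\Sigma_\infty=\ZZ_{\geq0}\tau$.

The cones of $\Delta$ at $(0,0)$ and at $(n,1)$, translated to the origin, are
\[
\sigma_0=\langle(M,A),(M,-B)\rangle,\qquad\sigma_\infty=\langle(M-n,A-1),(M-n,-B-1)\rangle .
\]
The first contains $(1,0)$, and the second contains $(-1,0)$ and $(-1,-1)$. Write $k[\sigma]$ for the span of the monomials with exponent in $\sigma$. Let $R_0$ be the localization of $k[\sigma_0]$ at its elements of value zero. The fractions
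\begin{equation}\label{eq:fractions}
\frac{g}{(x^{-1}-1)^m}\qquad\text{with }g\in k[\sigma_\infty]\text{ and }\mult g\geq m\geq0
\end{equation}
form a $k$-algebra. Let $R_\infty$ be its localization at its elements of value zero.

\begin{lemma}\label{lem:values}
We have $v(R_0\setminus0)\subset\Sigma_0$ and $v(R_\infty\setminus0)\subset\Sigma_\infty$.
\end{lemma}

\begin{proof}
The coefficient of $x^i$ in an element of $k[\sigma_0]$ is a power of $y$ times a polynomial of degree at most $h(i)$. This proves the first inclusion.

For the second, let $(i,j)$ be the value of a nonzero fraction \eqref{eq:fractions}. Let $-u$ and $-u'$ be the least and the greatest exponent of $x$ in $g$, and let $(y-1)^{j_0}$ be the exact power of $y-1$ dividing $g$. Then $i=m-u$ and $j\geq j_0$. The coefficient of $x^{-u'}$ is divisible by $(y-1)^{j_0}$, and its exponents lie in an interval of length $nu'/(n-M)$. So $u'\geq j_0(n-M)/n$. The restriction of $g/(y-1)^{j_0}$ to $y=1$ is nonzero and vanishes to order at least $m-j_0$ at $x=1$. So $m-j_0\leq u-u'$. Together these give $i\leq j_0-u'\leq Mj_0/n\leq Mj/n$.
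\end{proof}

Consider the rational functions
\[
t=\frac{x^My^{-B}(y-1)^n}{(1-x)^n}\in R_0,\qquad t'=t\cdot\frac{1-x}{1-xy},
\]
both of value $\tau$. The functions
\[
\frac ty=\frac{x^{M-n}y^{-B-1}(y-1)^n}{(x^{-1}-1)^n}
\qquad\text{and}\qquad
\frac{1-xy}{y(1-x)}=\frac{x^{-1}y^{-1}-1}{x^{-1}-1}
\]
have the form \eqref{eq:fractions}, and the second has value zero. Their quotient is $t'$, so $t'\in R_\infty$.

\subsection{Obstructions that survive Frobenius}
The next lemma measures how well the powers of $t'$ can be approximated from $R_0$.

\begin{lemma}\label{lem:gaps}
For each $N\geq1$ there is $t_N\in R_0$ such that $\gamma_N=v(t'^N-t_N)$ is finite, is greater than $N\tau$, and lies outside $\Sigma_0\cup\Sigma_\infty$. The $\gamma_N$ can be taken pairwise distinct.
\end{lemma}

\begin{proof}
Write $N=qN'$, where $q$ is the largest power of $p$ dividing $N$ in characteristic $p$, and $q=1$ in characteristic $0$. Then $N'\neq0$ in $k$. From $t'/t=1+x(y-1)+O(x^2)$ we get
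\[
(t'/t)^N=1+N'x^q(y-1)^q+O(x^{q+1}).
\]
Put $a=\lfloor qA/M\rfloor$ and $b=\lfloor qB/M\rfloor$. Let $g(y)$ be the Taylor polynomial of order $a+b$ of $y^b(y-1)^q$ at $y=1$. Then $x^qy^{-b}g(y)\in k[\sigma_0]$, and we define
\[
t_N=t^N\bigl(1+N'x^qy^{-b}g(y)\bigr)\in R_0 .
\]

The coefficient of $(y-1)^{a+b+1}$ in $y^b(y-1)^q$ is $\binom b{q-1-a}$. We claim that it is nonzero in $k$. This is clear for $q=1$. In general, the $i$th digit of $A/M$ in base $p$ is $\alpha_i=p\{p^{i-1}A/M\}-\{p^iA/M\}$, and similarly for the digits $\beta_i$ of $B/M$. By \eqref{eq:hyp} we have $\alpha_i+\beta_i>p-2$, that is, $p-1-\alpha_i\leq\beta_i$. For $q=p^l$, the digits of $q-1-a$ and of $b$ are $p-1-\alpha_i$ and $\beta_i$ respectively, for $1\leq i\leq l$. The claim now follows from Lucas's theorem. Therefore
\[
\gamma_N=\bigl(NM+q,\ Nn+h(q)+1\bigr).
\]

This point is not in $\Sigma_0$, because $h(NM+q)=Nn+h(q)$. It is not in $\Sigma_\infty$, because \eqref{eq:hyp} gives $h(q)+1<qn/M$. Finally, its first coordinate is $q(N'M+1)$, and $p\mid M$. So that coordinate determines $q$ as its $p$-part, and then determines $N$.
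\end{proof}

\begin{lemma}\label{lem:nofunction}
No nonzero element of $R_0\cap R_\infty$ has positive value.
\end{lemma}

\begin{proof}
Suppose that $\phi$ is such an element. By Lemma~\ref{lem:values}, $v(\phi)=d\tau$ for some $d\geq1$. We construct scalars $c_d,c_{d+1},\dots$, with $c_d\neq0$, such that for every $K\geq d$ both
\[
\phi_0=\phi-\sum_{N=d}^Kc_Nt_N\in R_0
\qquad\text{and}\qquad
\phi_\infty=\phi-\sum_{N=d}^Kc_Nt'^N\in R_\infty
\]
have value greater than $K\tau$. For $K=d$ this is possible because $t_d$ and $t'^d$ have value $d\tau$ and their difference has larger value.

Suppose that $c_d,\dots,c_K$ have been chosen. Since the $\gamma_N$ are distinct,
\[
\gamma:=v(\phi_0-\phi_\infty)=\min\{\gamma_N:c_N\neq0\}\leq\gamma_d,
\]
and $\gamma\notin\Sigma_0\cup\Sigma_\infty$. If $v(\phi_0)\neq v(\phi_\infty)$, the smaller of the two would equal $\gamma$, contrary to Lemma~\ref{lem:values}. So the two values agree. They are finite and lie in $\Sigma_0\cap\Sigma_\infty$, so they equal $K'\tau$ for some $K'>K$, and $K'\tau<\gamma$. If $K'>K+1$, put $c_{K+1}=0$. If $K'=K+1$, the inequalities $K'\tau<\gamma$ and $K'\tau<\gamma_{K'}$ show that a single scalar $c_{K+1}$ cancels the leading terms of both $\phi_0$ and $\phi_\infty$.

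This completes the construction. It also shows that $K\tau<\gamma_d$ for every $K$, which is impossible because the first coordinate of $\tau$ is positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Suppose that $y-1$ does not divide $f$. Then $f(x,1)$ is a nonzero polynomial of degree at most $dn$ vanishing to order at least $dn$ at $x=1$. So it is a nonzero multiple of $(1-x)^{dn}$, and $v(f)=0$. Put $f'=f/\bigl(y^d(1-x)^{dn}\bigr)$. It has value zero and has the form \eqref{eq:fractions}, with numerator $x^{-dn}y^{-d}f$. The function
\[
\phi=\frac{\bigl(x^My^{-B}(y-1)^n\bigr)^d}{f}=\frac{(t/y)^d}{f'}
\]
lies in $R_0$ by the first expression and in $R_\infty$ by the second. Its value is $d\tau>0$, contradicting Lemma~\ref{lem:nofunction}.
\end{proof}

\subsection{The symbolic Rees algebra}

\begin{proof}[Proof of Theorem~\ref{thm:cowsik}]
Take $A=M-1$ and $B=M-s$, so that $A+B=n$.

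Step 1: The conditions \eqref{eq:hyp} hold. Clearly $p\mid M$. Also $\gcd(M,n)=\gcd(M,s+1)=1$, since $M\equiv-1\pmod{s+1}$. It remains to show that $\{q/M\}$ and $\{qs/M\}$ are nonzero with sum less than $1$, for each power $q$ of $p$. This is clear for $q<s$. Otherwise write $q=us^{i+1}$ with $1\leq u<s$ and $i\geq0$, and let $\Phi=s^2+s+1$. The two numbers are then $\{us^i/\Phi\}$ and $\{us^{i+1}/\Phi\}$. As $i$ varies, the residues of $us^i$ modulo $\Phi$ run cyclically through
\[
u,\qquad us,\qquad\Phi-u-us .
\]
These are positive with sum $\Phi$, so any two consecutive ones have sum less than $\Phi$.

Step 2: The edges of $\Delta$ define the curve $C$. Rotating the edges gives the inner normals
\[
\nu_0=(-B-1,\,n-M),\qquad\nu_1=(A,-M),\qquad\nu_2=(B,M),\qquad\nu_3=(1-A,\,M-n).
\]
They generate $\ZZ^2$, because $\det(\nu_1,\nu_2)=Mn$ and $\det(\nu_1,\nu_3)=M-An$ are coprime. They satisfy
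\[
\nu_0+\nu_1+\nu_2+\nu_3=0,\qquad(sn-M)\nu_1+(Mn-M-n)\nu_2+Mn\,\nu_3=0 .
\]
So the closure of the two-dimensional subtorus of $\Gm^4$ that they define is the cone over $C$. Suppose that $\bigoplus_mI^{(m)}$ is Noetherian, hence finitely generated. Restrict its degrees to the multiples of the degree corresponding to $\Delta$. By Lemma~\ref{lem:symbolic}, the bigraded algebra
\[
R=\bigoplus_{d,m\geq0}\{f\in k[x^{\pm1},y^{\pm1}]:\Newt f\subset d\Delta,\ \mult f\geq m\}
\]
is then finitely generated. The multiples of $y-1$ form a homogeneous prime ideal of $R$. By Proposition~\ref{prop:gap}, each nonzero bidegree $(d,m)$ of an element outside this ideal has $m<nd$. By Lemma~\ref{lem:semigroup}, there is $\epsilon>0$ such that all of these bidegrees satisfy
\begin{equation}\label{eq:eps}
m\leq(n-\epsilon)d .
\end{equation}

Step 3: The bound \eqref{eq:eps} is false. Let $(X_\Delta,L)$ be the polarized toric surface of $\Delta$. Let $E$ be the exceptional curve of $\Bl_eX_\Delta$, and let $F$ be the strict transform of $\{y=1\}$. The Newton segment of $x^My^{-B}(y-1)^n$ meets all four sides of $\Delta$, so $L-nE\sim nF$. Since $L^2=n^2$, we get $F^2=0$, and the irreducible curve $F$ is nef. By the Nakai--Moishezon criterion, $L-\lambda E$ is ample for every rational $\lambda$ with $0<\lambda<n$. A suitable multiple of it has a section that does not vanish along $F$. This gives an element of $R$ of bidegree $(d,\lambda d)$, with $d>0$, that is not divisible by $y-1$. For $\lambda>n-\epsilon$ this contradicts \eqref{eq:eps}. Hence $\bigoplus_mI^{(m)}$ is not Noetherian.

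Finally, remove from the normalized blow-up of $\PP^3$ along $C$ the fibers over the singular points of $C$. The Cox ring of the remaining open subset is the extended symbolic Rees algebra of $I$, which is not finitely generated. It is a quotient of the Cox ring of the whole blow-up, so the latter is not finitely generated either.
\end{proof}

\end{document}
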